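\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Short proofs for $n$-expansive homeomorphisms]{Short proofs for $n$-expansive homeomorphisms with the shadowing property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification}: Primary 37B65; Secondary 37B05.}
\keywords{$n$-expansive, finite expansive, shadowing, limit shadowing, stable set.}

\begin{document}

\begin{abstract}
Carvalho and Cordeiro proved that an $n$-expansive homeomorphism of a compact metric space with the shadowing property has the limit shadowing property, and the two-sided limit shadowing property if it is topologically mixing. We deduce both results, and their theorem on local stable sets, from one short proposition whose proof shadows a single spliced pseudo-orbit. No stable sets are counted, and the dynamical balls only need to be finite. We also realize their example with infinitely many chain-recurrent classes as a union of $n$ graphs over the full shift, which makes its properties quick to verify.
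\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Expansiveness and shadowing together account for much of the topological behavior of hyperbolic systems. On a compact metric space they imply that there are finitely many chain-recurrent classes, that small local stable sets lie in stable sets, and that pseudo-orbits whose errors tend to zero are asymptotic to true orbits (see \cite{AH}, \cite{C}). Carvalho and Cordeiro \cite{CC} determined what becomes of these three facts under the following weaker form of expansiveness, introduced by Morales \cite{Mor}.

\begin{definition}
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. The \emph{dynamical ball} with center $x$ and radius $c>0$ is
$$\Gamma(x,c)=\{y\in X : d(f^k(x),f^k(y))\leq c \text{ for all } k\in\Z\}.$$
The map $f$ is \emph{$n$-expansive}, with constant $c$, if no ball $\Gamma(x,c)$ has more than $n$ points. It is \emph{finite expansive}, with constant $c$, if all these balls are finite.
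\end{definition}

The purpose of this note is to give simpler proofs of the three main theorems of \cite{CC}, whose lettering we keep. The first says that finiteness of the number of classes is lost as soon as one leaves the expansive case $n=1$.

\begin{mainthm}\label{thmA}
For each $n\geq2$, some homeomorphism of a compact metric space is $n$-expansive but not $(n-1)$-expansive, has the shadowing property, and has infinitely many chain-recurrent classes.
\end{mainthm}

The other two theorems say that the remaining facts survive, provided the size of the local stable sets may depend on the orbit. They are proved in \cite{CC} for $n$-expansive homeomorphisms. Our argument never uses the bound $n$, so we state them for the larger class of finite expansive ones.

\begin{mainthm}\label{thmB}
Let $f$ be a finite expansive homeomorphism of a compact metric space $X$ with the shadowing property. Then every $x\in X$ admits $\eps_x>0$ such that
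$$W^s_{\eps_x}(f^m(x))\subset W^s(f^m(x))\quad\text{for all } m\in\Z.$$
\end{mainthm}

\begin{mainthm}\label{thmC}
Let $f$ be as in Theorem \ref{thmB}. Then $f$ has the limit shadowing property. When $f$ is also topologically mixing, it has the two-sided limit shadowing property.
\end{mainthm}

The original proofs of Theorems \ref{thmB} and \ref{thmC} rest on a count. A proof in two cases, one of which shadows $n+1$ different pseudo-orbits, shows that a small local stable set meets at most $n$ stable sets. This number is then shown to be monotone, and eventually constant, along orbits. Limit shadowing follows by sorting an infinite sequence of shadowing points among these stable sets, and the two-sided statement combines limit shadowing, Theorem \ref{thmB} and the specification property. Later work on non-invertible maps appeals to this proof \cite[Section 4]{GMMMT} or carries out a similar count \cite[Proposition 6.1]{H}.

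Here these steps are replaced by Proposition \ref{gap}: \emph{an orbit that eventually stays close enough to a given limit pseudo-orbit is asymptotic to it}. Compactness shows that the two sequences come arbitrarily close. At such a moment we jump, once, from the orbit to the pseudo-orbit, and shadow the result. The shadowing point lies in the dynamical ball of the original point and is very near to it. Since that ball is finite, the two points are equal, so the original orbit was already following the pseudo-orbit with the better accuracy.

The closest earlier result that we know is due to Artigue, Carvalho, Cordeiro and Vieitez \cite[Lemma 2.2]{ACCV2}. For a countably expansive or entropy expansive homeomorphism with shadowing, they prove that $W^s_\alpha(x)\subset W^s(x)$ if $x$ is non-wandering and $\Gamma(z,\alpha)=\{z\}$ for some $\omega$-limit point $z$ of $x$. The idea of fixing the radius at a limit point is theirs. Their proof relies on the semi-horseshoes constructed in \cite{ACCV1}. The single jump (Lemma \ref{jump}) avoids that construction, needs no recurrence, and applies to limit pseudo-orbits as well as to orbits. It is the main contribution of this note, and may be seen as a pointwise form of the uniqueness of shadowing points for expansive maps \cite{W}. Taking limits along a limit pseudo-orbit is standard in the expansive case (see \cite[Section 3]{GMMMT}), and so is joining a past to a future by an orbit segment \cite{C}.

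For Theorem \ref{thmA} we keep the idea of \cite{CC}, which is to add $n-1$ isolated copies of infinitely many periodic orbits. The simplification is to place the copies in a product space, so that there is no metric to construct and no case analysis.

Section \ref{defs} fixes the terminology. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{example}, \ref{stable} and \ref{limit}, respectively. The proofs start from the definitions and use none of the results cited above.

\section{Definitions}\label{defs}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$.

\begin{definition}
A sequence $(x_k)$, indexed by an interval of integers, is a \emph{$\delta$-pseudo-orbit} if $d(f(x_k),x_{k+1})<\delta$ for all consecutive indices. A point $y$ \emph{$\eps$-shadows} it if $d(f^k(y),x_k)<\eps$ for all $k$. The \emph{shadowing property} requires that for each $\eps>0$ there be $\delta>0$ such that any $\delta$-pseudo-orbit $(x_k)_{k\in\Z}$ is $\eps$-shadowed by some point. We call such a $\delta$ a \emph{shadowing constant for $\eps$}.
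\end{definition}

\begin{definition}
A sequence $(x_k)_{k\geq0}$ is a \emph{limit pseudo-orbit} if $d(f(x_k),x_{k+1})\to0$, and $y$ \emph{limit-shadows} it if $d(f^k(y),x_k)\to0$, as $k\to\infty$. The \emph{limit shadowing property} requires each limit pseudo-orbit to be limit-shadowed by some point. Using sequences indexed by $\Z$ and limits as $|k|\to\infty$ gives the notions of \emph{two-sided limit pseudo-orbit} and \emph{two-sided limit shadowing property}.
\end{definition}

\begin{definition}
The map $f$ is \emph{topologically mixing} if, given non-empty open sets $U$ and $V$, the set $f^k(U)$ meets $V$ for all large $k$. The \emph{chain-recurrent class} of $x$ consists of the points $y$ such that, for every $\delta>0$, finite $\delta$-pseudo-orbits with at least two terms lead from $x$ to $y$ and from $y$ to $x$.
\end{definition}

\begin{definition}
The \emph{stable set} and the \emph{local stable set of size $\eps$} of $x$ are
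\begin{align*}
W^s(x)&=\{y\in X : d(f^k(x),f^k(y))\to0 \text{ as } k\to\infty\},\\
W^s_\eps(x)&=\{y\in X : d(f^k(x),f^k(y))\leq\eps \text{ for all } k\geq0\}.
\end{align*}
\end{definition}

\section{Proof of Theorem \ref{thmA}}\label{example}

Let $\sigma$ be the left shift on $\Sigma=\{0,1\}^{\Z}$, where distinct sequences $a,b$ are at distance $2^{-\min\{|j|\,:\,a_j\neq b_j\}}$. In analogy with Thomae's function, put $h(a)=1/p$ if $a$ has least period $p$, and $h(a)=0$ if $a$ is not periodic. Define
$$X=\{(a,i\,h(a)) : a\in\Sigma,\ i=0,\dots,n-1\},\qquad f(a,t)=(\sigma(a),t),$$
with the maximum metric of $\Sigma\times[0,n-1]$. We call $t$ the \emph{height} of $(a,t)$. Since $h\circ\sigma=h$, the map $f$ is a homeomorphism of $X$.

For $\eps>0$, the invariant set $F_\eps$ of points of height at least $\eps$ is finite, because only finitely many sequences have period at most $(n-1)/\eps$. So $X$ accumulates only on its subset $\Sigma\times\{0\}$. Hence $X$ is compact, and there is $\delta_\eps>0$ such that each point of $F_\eps$ is at distance at least $\delta_\eps$ from every other point of $X$. It follows that
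\begin{equation}\label{rigid}
\text{a $\delta_\eps$-pseudo-orbit that meets $F_\eps$ is a piece of a true orbit.}
\end{equation}
Indeed, $x_k\in F_\eps$ forces $x_{k+1}=f(x_k)$ and $f(x_{k-1})=x_k$, so the neighbors of $x_k$ are again in $F_\eps$. The four required properties now follow.

\begin{enumerate}
\item \emph{$f$ is $n$-expansive.} Two distinct sequences are at distance $1$ after a suitable shift. Thus $\Gamma((a,t),1/2)$ lies in the fiber of $X$ over $a$, which has at most $n$ points.

\smallskip
\item \emph{$f$ is not $(n-1)$-expansive.} If $a$ has least period $p$, then the $n$ points of its fiber lie in $\Gamma((a,0),(n-1)/p)$, and $p$ can be arbitrarily large.

\smallskip
\item \emph{$f$ has the shadowing property.} Let $\eps=2^{-m}$ with $m\geq1$, and let $(a^k,t_k)_{k\in\Z}$ be a $\min\{\eps,\delta_\eps\}$-pseudo-orbit. By \eqref{rigid} we may assume that $t_k<\eps$ for all $k$. We have $a^k_{j+1}=a^{k+1}_j$ for $|j|\leq m$, so the sequence $b$ given by $b_k=a^k_0$ satisfies $b_{k+j}=a^k_j$ for $|j|\leq m$. Therefore $(b,0)$ $\eps$-shadows the pseudo-orbit.

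\smallskip
\item \emph{$f$ has infinitely many chain-recurrent classes.} By \eqref{rigid}, each of the infinitely many periodic orbits of positive height is a class by itself. \qed
\end{enumerate}

\section{Local stable sets}\label{stable}

In this section and the next, $f$ is a homeomorphism of a compact metric space $X$ that has the shadowing property and is finite expansive with constant $c$. We begin with the jump described in the introduction.

\begin{lemma}\label{jump}
Let $(x_k)_{k\geq0}$ be a limit pseudo-orbit and let $y\in X$ satisfy
$$\liminf_{k\to\infty}d(f^k(y),x_k)=0\qquad\text{and}\qquad\limsup_{k\to\infty}d(f^k(y),x_k)<c.$$
Then $y$ limit-shadows $(x_k)_{k\geq0}$.
\end{lemma}

\begin{proof}
Let $\eta>0$ be so small that the upper limit above is less than $c-\eta$, and that $y$ is the only point of the finite set $\Gamma(y,c)$ within distance $\eta$ of $y$. Let $\delta$ be a shadowing constant for $\eta$. The hypotheses provide $m\geq1$ such that $d(f^m(y),x_m)<\delta$ and
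$$d(f(x_k),x_{k+1})<\delta,\qquad d(f^k(y),x_k)<c-\eta\qquad\text{for all } k\geq m.$$
Then
$$\dots,\ f^{-1}(y),\ y,\ \dots,\ f^{m-1}(y),\ x_m,\ x_{m+1},\ \dots$$
is a $\delta$-pseudo-orbit, so some point $w$ $\eta$-shadows it. The distance $d(f^k(w),f^k(y))$ is less than $\eta$ for $k<m$, and less than $\eta+(c-\eta)$ for $k\geq m$. Thus $w\in\Gamma(y,c)$ and $d(w,y)<\eta$, which forces $w=y$. Consequently $d(f^k(y),x_k)<\eta$ for all $k\geq m$. As $\eta$ can be arbitrarily small, the lemma follows.
\end{proof}

The hypothesis on the lower limit holds automatically once the upper limit is small enough.

\begin{proposition}\label{gap}
For each limit pseudo-orbit $(x_k)_{k\geq0}$ there is $\eps>0$ such that every $y\in X$ with
$$\limsup_{k\to\infty}d(f^k(y),x_k)\leq\eps$$
limit-shadows $(x_k)_{k\geq0}$.
\end{proposition}

\begin{proof}
Choose $k_i\to\infty$ such that $x_{k_i}$ converges to a point $z$. Since $f$ and $f^{-1}$ are continuous and $d(f(x_k),x_{k+1})\to0$, induction on $|j|$ gives $x_{k_i+j}\to f^j(z)$ for each $j\in\Z$. As $\Gamma(z,c)$ is finite, there is $\eps\in(0,c)$ with $\Gamma(z,\eps)=\{z\}$.

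Let $y$ be as in the statement. Along a further subsequence, $f^{k_i}(y)$ converges to a point $z'$, and
$$d(f^j(z'),f^j(z))=\lim_{i\to\infty}d(f^{k_i+j}(y),x_{k_i+j})\leq\eps\qquad\text{for all } j\in\Z.$$
Hence $z'=z$. So $d(f^{k_i}(y),x_{k_i})\to0$, and Lemma \ref{jump} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\eps_x$ be the number that Proposition \ref{gap} assigns to the orbit $x_k=f^k(x)$. If $v\in W^s_{\eps_x}(f^m(x))$, then $y=f^{-m}(v)$ satisfies $d(f^k(y),x_k)\leq\eps_x$ for all large $k$. These distances therefore tend to zero, which means that $v\in W^s(f^m(x))$.
\end{proof}

\begin{remark}
We do not need the count of stable sets in \cite[Proposition 4.4]{CC}, but Lemma \ref{jump} gives it too. Suppose that $c$ is an $n$-expansivity constant, that $\eps<c/2$, and that $y_0,\dots,y_n\in W^s_\eps(x)$. Choose $k_i\to\infty$ so that each $f^{k_i}(y_l)$ has a limit $z_l$. The points $z_0,\dots,z_n$ lie in $\Gamma(z_0,c)$, so $z_l=z_r$ for some $l\neq r$. The lemma, applied to $y_l$ and the orbit of $y_r$, gives $y_l\in W^s(y_r)$.
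\end{remark}

\section{Proof of Theorem \ref{thmC}}\label{limit}

Let $(x_k)_{k\geq0}$ be a limit pseudo-orbit. Take $\eps$ from Proposition \ref{gap} and a shadowing constant $\delta$ for $\eps$. Some tail $(x_k)_{k\geq N}$ is a $\delta$-pseudo-orbit, and we extend it to the indices $k<N$ by the backward orbit of $x_N$. By the proposition, any point that $\eps$-shadows the extended sequence limit-shadows $(x_k)_{k\geq0}$. This proves the first assertion.

Now suppose that $f$ is topologically mixing, and let $(x_k)_{k\in\Z}$ be a two-sided limit pseudo-orbit. The map $f^{-1}$ has the same dynamical balls as $f$. By uniform continuity of $f$ and $f^{-1}$, it also has the shadowing property, and $(x_{-k})_{k\geq0}$ is one of its limit pseudo-orbits. Apply Proposition \ref{gap} to $f$ and $(x_k)_{k\geq0}$, and to $f^{-1}$ and $(x_{-k})_{k\geq0}$. Let $\eps$ be the smaller of the two numbers obtained, and let $\delta$ be a shadowing constant of $f$ for $\eps$.

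Cover $X$ by finitely many non-empty open sets of diameter less than $\delta$. Take $N\geq1$ so large that $d(f(x_k),x_{k+1})<\delta$ for $|k|\geq N$, and that $f^{2N}(U)$ meets $V$ for all members $U,V$ of the cover. Then there is $u\in X$ with
$$d(f(x_{-N-1}),u)<\delta\qquad\text{and}\qquad d(f^{2N}(u),x_N)<\delta.$$
Replacing $x_{-N},\dots,x_{N-1}$ by $u,\dots,f^{2N-1}(u)$ thus produces a $\delta$-pseudo-orbit. A point $y$ that $\eps$-shadows it satisfies $d(f^k(y),x_k)<\eps$ for $|k|>N$. By the choice of $\eps$, these distances tend to zero both as $k\to\infty$ and as $k\to-\infty$. \qed

\end{document}
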